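\documentclass[11pt,reqno]{amsart}

\usepackage{geometry, stmaryrd, mathtools, amssymb, enumitem, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{A.\arabic{theorem}}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Grel}{\Gamma_{\mathrm{rel}}}
\newcommand{\jump}[1]{\left\llbracket{#1}\right\rrbracket}

\begin{document}

\title[The Dirichlet Problem and Wind Waves]{The Dirichlet Problem for the Height Equation and a Short Construction of Steady Water Waves in the Presence of Wind}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Le's existence theorem for small-amplitude periodic capillary-gravity waves between irrotational water and an atmosphere with H\"older continuous vorticity. Solving a Dirichlet problem in each fluid leaves one equation for the interface, whose linearization is a Fourier multiplier. The symbol is controlled by the Cauchy--Schwarz inequality, and the waves come from the implicit function theorem. No theory of transmission or Wentzell problems and no spectral theory is needed. The same argument gives waves for every positive surface tension if shorter periods are allowed.
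\end{abstract}

\maketitle

\section{Introduction}

\subsection{Elliptic theory}
Fix $\alpha\in(0,1)$ and an integer $k\ge1$. We write $C^{j,\alpha}_k$ for the $C^{j,\alpha}$ functions, on the line or on a closed horizontal strip, that are even and $2\pi/k$-periodic in the first variable $q$. Their Fourier coefficients are
\[
\widehat f(n):=\frac1\pi\int_{-\pi}^{\pi}f\cos(nq)\dd q,\qquad n\in k\N:=\{k,2k,\dots\}.
\]
Let $J$ be a compact interval whose endpoints, in either order, are $p_1$ (the interface) and $p_w$ (the wall). For a function $h(q,p)$ on $\R\times J$ with $h_p>0$, set
\[
B(h):=\frac{1+h_q^2}{h_p^2},\qquad N(h):=\frac12B(h)_p-\Big(\frac{h_q}{h_p}\Big)_q .
\]
If $a\in C^{1,\alpha}(J)$ is positive, then $H_a(p):=\int_{p_1}^p a(r)^{-1}\dd r$ satisfies $N(H_a)=aa'$. It describes one layer of fluid in parallel flow. Displacing the interface by $\eta=\eta(q)$ leads to the Dirichlet problem
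\begin{equation}\label{dirichlet}
N(h)=aa'\ \text{ in }\R\times J,\qquad h=\eta\ \text{ on }p=p_1,\qquad h=H_a(p_w)\ \text{ on }p=p_w .
\end{equation}
The linear response of the layer is given by the numbers
\begin{equation}\label{energy}
E_n(a):=\min\Big\{\int_J\big(a^3\varphi_p^2+n^2a\varphi^2\big)\dd p:\ \varphi\in H^1(J),\ \varphi(p_1)=1,\ \varphi(p_w)=0\Big\}.
\end{equation}

\begin{thm}[One layer]\label{thm:layer}
Let $a_*\in C^{1,\alpha}(J)$ be positive. For $(a,\eta)$ near $(a_*,0)$ in $C^{1,\alpha}(J)\times C_k^{2,\alpha}(\R)$, problem \eqref{dirichlet} has a unique solution $h[a,\eta]$ near $H_{a_*}$ in $C^{2,\alpha}_k(\R\times J)$. It satisfies $h_p>0$ and $h[a,0]=H_a$. Both $h[a,\eta]$ and
\[
\mathcal B(a,\eta):=B(h[a,\eta])\big|_{p=p_1}\in C^{1,\alpha}_k(\R)
\]
depend smoothly on $(a,\eta)$. For $\zeta\in C^{2,\alpha}_k(\R)$ and $n\in k\N$,
\begin{equation}\label{layersymbol}
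\big(\mathcal B_\eta(a,0)\zeta\big)^{\wedge}(n)=\pm2E_n(a)\,\widehat\zeta(n),
\end{equation}
where $\pm$ is the sign of $p_w-p_1$. If $a$ is constant, then $E_n(a)=a^2n\coth(n|J|/a)$.
\end{thm}

\subsection{Steady wind-driven capillary-gravity water waves}
We will apply Theorem \ref{thm:layer} twice, once to the air and once to the water. In a frame moving with speed $c>0$, the two fluids occupy
\[
\Omega_1=\{\eta(x)<y<\ell\},\qquad \Omega_2=\{-d<y<\eta(x)\},
\]
where $\eta$ is $2\pi$-periodic with mean zero. The density $\varrho$ equals a constant $\varrho_i$ in $\Omega_i$, and $0<\varrho_1<\varrho_2$. Let $\jump{\cdot}$ denote the trace on the interface from the air minus the trace from the water. With $g>0$ the acceleration of gravity, put
\[
G:=g(\varrho_2-\varrho_1)>0,\qquad \kappa(\eta):=\eta_{xx}(1+\eta_x^2)^{-3/2}.
\]
The velocity $(u,v)$ and the pressure $P$ satisfy the Euler equations without stagnation,
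\begin{equation}\label{euler}
\begin{dcases}
u_x+v_y=0,\qquad u<c,\\
\varrho(u-c)u_x+\varrho vu_y=-P_x,\\
\varrho(u-c)v_x+\varrho vv_y=-P_y-g\varrho
\end{dcases}
\qquad\text{in each }\overline{\Omega_i},
\end{equation}
and the boundary conditions
\begin{equation}\label{bc}
\begin{dcases}
v=0&\text{on }y=\ell\text{ and }y=-d,\\
v=(u-c)\eta_x&\text{on both sides of }y=\eta(x),\\
\jump{P}=\tfrac{\sigma}{2}\kappa(\eta)&\text{on }y=\eta(x).
\end{dcases}
\end{equation}
The coefficient of surface tension is written $\sigma/2$ so that the height equation \eqref{height} below is exactly the one in \cite{Le}.

The pseudostream function $\psi$ is the continuous function that vanishes on the lid and satisfies
\begin{equation}\label{psi}
\psi_x=-\sqrt\varrho\,v,\qquad\psi_y=\sqrt\varrho\,(u-c).
\end{equation}
It takes constant values $-p_1$ on the interface and $-p_0$ on the bed, where $p_0<p_1<0$. The vorticity is prescribed by
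\begin{equation}\label{vort}
-\Delta\psi=\gamma(\psi)\ \text{ in }\Omega_1,\qquad\Delta\psi=0\ \text{ in }\Omega_2 .
\end{equation}
By Bernoulli's law, $Q:=\jump{|\nabla\psi|^2}-2G(\eta+d)+\sigma\kappa(\eta)$ is constant along the interface.

A solution is \emph{laminar} if it is independent of $x$. As in \cite{WBS,Le}, the data for the air must satisfy a \emph{compatibility condition}: there is a positive function $\Grel$ on $[p_1,0]$ with
\begin{equation}\label{compat}
(\Grel^2)'(p)=2\gamma(-p),\qquad\int_{p_1}^0\frac{\mathrm dp}{\Grel(p)}=\ell .
\end{equation}
This says only that a laminar flow with these data exists; see Section \ref{sec:laminar}.

\begin{thm}[Existence of small-amplitude waves]\label{thm:main}
Let $\ell,c>0$, $p_1<0$ and $\gamma\in C^{0,\alpha}([0,-p_1])$ be given, subject to \eqref{compat}. Prescribe either the depth $d>0$ or the flux $p_0<p_1$. There are numbers $\sigma_1>\sigma_2>\cdots\to0$, given by \eqref{threshold}, such that for each $k\ge1$ and $\sigma\ge\sigma_k$ the problem \eqref{euler}--\eqref{vort} has a smooth curve of solutions
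\[
\{(u(s),v(s),\eta(s),Q(s)):|s|<\epsilon\}
\]
with the following properties.
\begin{enumerate}[label=\alph*)]
\item $\eta(s)\in C^{2,\alpha}_k(\R)$, and $u(s),v(s)\in C^{1,\alpha}(\overline{\Omega_i(s)})$ for $i=1,2$. In the variable $x$, the velocity is $2\pi/k$-periodic, $u(s)$ is even and $v(s)$ is odd.
\item At $s=0$ the solution is a laminar flow $(U_*(y),0,0,Q_*)$.
\item $\eta(s)=s\cos(kx)+O(s^2)$ in $C^{2,\alpha}$. For $s\ne0$ the solution is not laminar and has minimal period $2\pi/k$.
\end{enumerate}
\end{thm}

Smoothness in $s$ is understood after pulling back to the fixed strips used in Section \ref{sec:waves}. The case $k=1$ is the main theorem of Le \cite[Theorems 1.4 and 3.1]{Le}. It covers the whole range of $\sigma$ treated there, because Le's local bifurcation condition is equivalent to $\sigma>\sigma_1$ (Remark \ref{rem:lbc}). Since $\sigma_k\to0$, nonlaminar $2\pi$-periodic waves exist for every $\sigma>0$.

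\begin{remark}\label{rem:statement}
We have stated the theorem in the form that corresponds to the height equation solved in \cite{Le}. Apart from normalizations, it differs from the printed wording of \cite[Theorem 1.4]{Le} in four places.
\begin{enumerate}[label=(\roman*)]
\item Condition \eqref{compat} is explicit. In \cite{Le} it is assumed in the proof.
\item Only one of $d$ and $p_0$ is prescribed. The proof in \cite{Le} prescribes $p_0$.
\item The pressure jump has the physical sign, which is the sign used in the height equation of \cite{Le}.
\item The regularity of the velocity is asserted in each closed layer, but not across the interface.
\end{enumerate}
Section \ref{sec:laminar} and Remark \ref{rem:necessary} show that each of these is necessary.
\end{remark}

\subsection{History of the problem}
The height of the streamlines was introduced as an unknown by Dubreil-Jacotin \cite{DJ}, and it underlies the bifurcation theory of Constantin and Strauss \cite{CS04}. The divergence form of $N$ is used in \cite{CS11}. Wahl\'en \cite{Wahlen} included surface tension for a single fluid, treating the linearized problem in a Pontryagin space. The air-water model, with $\sigma=0$, is due to Walsh, B\"uhler and Shatah \cite{WBS}.

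Le \cite{Le} treats $\sigma>0$ by working with both layers at once. That proof first develops Schauder estimates, a maximum principle and Fredholm solvability for problems with transmission and Wentzell conditions. It then studies a self-adjoint operator in a Pontryagin space and an indefinite Rayleigh quotient, and computes the kernel, range and transversality condition of the coupled system. None of these steps is used here. In particular, we neither need nor reprove the general elliptic theorems of \cite{Le}.

The closest precedent for our method is the work of A.-V.~Matioc \cite{Matioc}, who reduces a two-fluid problem to an equation for the interface by solving two Dirichlet problems. Henry and B.-V.~Matioc \cite{HM} take a related approach for one stratified fluid. The existence theorem in \cite{Matioc} concerns constant vorticities, and its proof uses an explicit symbol and a multiplier theorem in H\"older spaces. The Dirichlet problems there are posed for $\psi$. For general vorticity their linearization would be $\Delta+\gamma'(\psi)$, which requires a derivative of $\gamma$. We make the reduction in the height variables, where $\gamma$ is a fixed source term and the linearization has no term of order zero.

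Our second simplification is to solve the dispersion relation for $\sigma$ and not for the wave number. This replaces the indefinite Rayleigh quotient by the minimum of a coercive quadratic functional, and monotonicity in the wave number can be read off from the formula. The one inequality needed, \eqref{cs}, also appears in \cite[Proposition 3.6]{Le}.

The remaining devices are known. Kozlov and Kuznetsov \cite{KK} express the dispersion relation for general vorticity through a two-point boundary value problem. Martin and B.-V.~Matioc \cite{MM} treat the lower order part of the capillary boundary condition as a compact perturbation, and pass to shorter periods to obtain a simple kernel. Dividing by the amplitude in the last step is the argument of Crandall and Rabinowitz \cite{CR}.

\subsection{Plan of the article}
Section \ref{sec:elliptic} proves Theorem \ref{thm:layer}, and Section \ref{sec:waves} proves Theorem \ref{thm:main}. Besides the implicit function theorem for smooth maps between Banach spaces, we quote two textbook results, which are stated in the Appendix.

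\section{Elliptic theory}\label{sec:elliptic}

\begin{proof}[Proof of Theorem \ref{thm:layer}]
Consider
\[
\Psi(a,\eta,h):=\big(N(h)-aa',\ h|_{p=p_1}-\eta,\ h|_{p=p_w}-H_a(p_w)\big),
\]
with values in $C^{0,\alpha}_k(\R\times J)\times C^{2,\alpha}_k(\R)^2$. Since H\"older spaces are Banach algebras, $\Psi$ is smooth on the open set where $a>0$ and $h_p>0$. We have $\Psi(a,0,H_a)=0$. The derivative of $B$ at $H_a$ is $w\mapsto-2a^3w_p$, and so
\[
\Psi_h(a,0,H_a)w=\big(-(a^3w_p)_p-aw_{qq},\ w|_{p=p_1},\ w|_{p=p_w}\big).
\]
This is the Dirichlet problem for a uniformly elliptic operator with $C^{0,\alpha}$ coefficients and no term of order zero. Extend the boundary data affinely in $p$, and identify $(\R/2\pi\mathbb Z)\times J$ with an annulus by $(q,p)\mapsto e^p(\cos q,\sin q)$. Theorem \ref{thm:schauder} then gives a unique $2\pi$-periodic solution in $C^{2,\alpha}$. By uniqueness, it is even and $2\pi/k$-periodic when the data are. Hence $\Psi_h(a_*,0,H_{a_*})$ is an isomorphism. The implicit function theorem yields the smooth map $h[a,\eta]$, and local uniqueness gives $h[a,0]=H_a$. The map $\mathcal B$ is smooth into $C^{1,\alpha}_k(\R)$ because $B$ involves only first derivatives.

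Differentiating \eqref{dirichlet} shows that $w:=h_\eta[a,0]\zeta$ satisfies
\[
(a^3w_p)_p+aw_{qq}=0,\qquad w|_{p=p_1}=\zeta,\qquad w|_{p=p_w}=0 .
\]
Its $n$th Fourier coefficient therefore solves
\begin{equation}\label{ode}
(a^3\varphi')'=n^2a\varphi\quad\text{on }J .
\end{equation}
A solution of \eqref{ode} that vanishes at both endpoints is zero, as one sees on multiplying by $\varphi$ and integrating. So there is a unique solution $\varphi_n$ with $\varphi_n(p_1)=1$ and $\varphi_n(p_w)=0$, and $\widehat w(n)=\widehat\zeta(n)\varphi_n$. For $\chi\in H^1(J)$ with $\chi(p_w)=0$, integration by parts gives
\[
\int_J\big(a^3\varphi_n'\chi'+n^2a\varphi_n\chi\big)\dd p=\mp(a^3\varphi_n'\chi)(p_1).
\]
The case $\chi(p_1)=0$ shows that $\varphi_n$ is the minimizer in \eqref{energy}. The case $\chi=\varphi_n$ then gives $E_n(a)=\mp(a^3\varphi_n')(p_1)$. Since $\mathcal B_\eta(a,0)\zeta=-2a^3w_p|_{p=p_1}$, this proves \eqref{layersymbol}. For constant $a$ we have $\varphi_n=\sinh(n|p-p_w|/a)/\sinh(n|J|/a)$, which gives the last assertion.
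\end{proof}

\section{Steady capillary-gravity waves in the presence of wind}\label{sec:waves}

In the variables $(q,p)=(x,-\psi)$, the air and the water become the strips $D_1=\R\times(p_1,0)$ and $D_2=\R\times(p_0,p_1)$. The unknown is the height $h=y+d$ above the bed. Writing $\langle\cdot\rangle$ for the mean over a period, we seek a continuous $h$, with $h_p>0$ in each $\overline{D_i}$, and a constant $Q$ such that
\begin{equation}\label{height}
\begin{dcases}
N(h)=\gamma(-p)&\text{in }D_1,\\
N(h)=0&\text{in }D_2,\\
\jump{B(h)}-2Gh+\sigma\kappa(h(\cdot,p_1))=Q&\text{on }p=p_1,\\
h=0&\text{on }p=p_0,\\
h=\ell+\langle h(\cdot,p_1)\rangle&\text{on }p=0.
\end{dcases}
\end{equation}
The depth is $d=\langle h(\cdot,p_1)\rangle$. This is the height equation \cite[(3.1)]{Le}, because
\[
-h_p^3N(h)=(1+h_q^2)h_{pp}-2h_ph_qh_{pq}+h_p^2h_{qq}.
\]

\begin{thm}[existence]\label{thm:height}
Under the hypotheses of Theorem \ref{thm:main}, let $\sigma\ge\sigma_k$. Then \eqref{height} has a smooth curve of solutions $(h(s),Q(s))$, $|s|<\epsilon$, with $h_p>0$ and
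\[
h(s)\in C^{2,\alpha}_k(\overline{D_1})\cap C^{2,\alpha}_k(\overline{D_2})\cap C^{0,\alpha}_k(\overline{D_1\cup D_2}).
\]
The solution at $s=0$ is laminar, and $\eta(s):=h(s)|_{p=p_1}-d$ equals $s\cos(kq)+O(s^2)$ in $C^{2,\alpha}$.
\end{thm}

When $d$ is prescribed, $p_0$ depends smoothly on $s$, and smoothness of $h(s)$ is understood after rescaling $D_2$ to unit width.

\subsection{Laminar solutions}\label{sec:laminar}
Suppose that $h$ is independent of $q$, and put $a=1/h_p$, so that $N(h)=aa'$. In the air, the first and last lines of \eqref{height} say precisely that $a$ satisfies \eqref{compat}. Thus no laminar flow exists without that condition, and it can fail: for $\gamma\equiv1$ and $p_1=-1$ it forces $\ell<\sqrt2$. When $\Grel$ exists it belongs to $C^{1,\alpha}$. It is also unique, since adding a nonzero constant to $\Grel^2$ changes the integral in \eqref{compat}.

In the water, $a$ is a constant $\lambda>0$, and
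\[
m:=p_1-p_0=\lambda d .
\]
The third line of \eqref{height} only determines $Q$. Hence there is one laminar flow for each $\lambda>0$. One of $m$ and $d$ is prescribed, and from now on the other is the function of $\lambda$ defined by $m=\lambda d$. In both cases $d(\lambda)$ is smooth and nonincreasing, and $\lambda^2/d(\lambda)$ increases from $0$ to $\infty$. Define $\lambda_0$ by
\[
\lambda_0^2=G\,d(\lambda_0).
\]

\subsection{Linearized problem}
We first eliminate everything except the interface. Let $X$ and $Y$ be the subspaces of $C^{2,\alpha}_k(\R)$ and $C^{0,\alpha}_k(\R)$ consisting of functions with mean zero. Their elements are determined by the Fourier coefficients with $n\in k\N$, and $\partial_q^2:X\to Y$ is an isomorphism.

Fix $\lambda_*>0$, to be chosen later. Apply Theorem \ref{thm:layer} on $[p_1,0]$ with $a_*=\Grel$, and on $[p_1-1,p_1]$ with $a_*\equiv1/d(\lambda_*)$. Call the resulting maps $h_1,\mathcal B_1$ and $h_2,\mathcal B_2$. For $(\lambda,\eta)$ near $(\lambda_*,0)$ in $\R\times X$, put
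\begin{equation}\label{glue}
h(q,p):=\begin{dcases}
d+h_1[\Grel,\eta](q,p)&\text{in }\overline{D_1},\\
d+h_2[1/d,\eta]\Big(q,\,p_1+\frac{p-p_1}{m}\Big)&\text{in }\overline{D_2}.
\end{dcases}
\end{equation}
This function equals $d+\ell$ on the lid, $0$ on the bed, and $d+\eta$ on both sides of the interface. In particular, it is Lipschitz across the interface. The rescaling of $p$ in the water multiplies $N$ by $m$ and $B$ by $m^2$. Hence $h$ satisfies every line of \eqref{height} except possibly the third. That line holds for some constant $Q$ if and only if
\begin{equation}\label{reduced}
F(\lambda,\eta):=\Pi\Big(\sigma\kappa(\eta)-2G\eta+\mathcal B_1(\Grel,\eta)-m^2\mathcal B_2(1/d,\eta)\Big)=0,
\end{equation}
where $\Pi f:=f-\langle f\rangle$. The map $F$ is smooth with values in $Y$, and $F(\lambda,0)=0$.

Let $L_\lambda:=F_\eta(\lambda,0)$. The difference $L_\lambda-\sigma\partial_q^2$ maps $X$ boundedly into $C^{1,\alpha}_k(\R)$, so
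\begin{equation}\label{compact}
L_\lambda-\sigma\partial_q^2:X\to Y\quad\text{is compact.}
\end{equation}
By Theorem \ref{thm:layer} and the relation $m=\lambda d$, we have for all $\zeta\in X$ and $n\in k\N$
\begin{equation}\label{symbol}
\widehat{L_\lambda\zeta}(n)=n^2\big(\Sigma_n(\lambda)-\sigma\big)\widehat\zeta(n),\qquad
\Sigma_n(\lambda):=\frac{2}{n^2}\Big(E_n(\Grel)+\lambda^2n\coth(nd)-G\Big).
\end{equation}
Thus $\Sigma_n(\lambda)$, which is defined for every $n\ge1$, is the value of $\sigma$ at which the $n$th mode is steady. The thresholds in Theorem \ref{thm:main} are
\begin{equation}\label{threshold}
\sigma_k:=\Sigma_k(\lambda_0).
\end{equation}

\begin{lemma}[monotonicity]\label{lem:mono}
\leavevmode
\begin{enumerate}[label=\alph*)]
\item For each $n$ we have $\Sigma_n'(\lambda)>0$, and $\Sigma_n(\lambda)\to\infty$ as $\lambda\to\infty$.
\item For each $\lambda\ge\lambda_0$, the sequence $\Sigma_n(\lambda)$ decreases strictly to $0$.
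\end{enumerate}
\end{lemma}

\begin{proof}
Part a) holds because $\coth(nd(\lambda))$ exceeds $1$ and is nondecreasing in $\lambda$.

For b), let $a=\Grel$ on $(p_1,0)$ and $a=\lambda$ on $(p_0,p_1)$. On the second interval the minimum in \eqref{energy} is $\lambda^2n\coth(nd)$. Adding the two minima gives
\begin{equation}\label{min}
\frac{\Sigma_n(\lambda)}2=\min_{\varphi}\bigg\{\frac1{n^2}\Big(\int_{p_0}^0a^3\varphi_p^2\dd p-G\Big)+\int_{p_0}^0a\varphi^2\dd p\bigg\},
\end{equation}
where $\varphi$ ranges over $H^1_0(p_0,0)$ with $\varphi(p_1)=1$. Every such $\varphi$ is nonconstant in the air, so the Cauchy--Schwarz inequality yields
\begin{equation}\label{cs}
\int_{p_0}^0a^3\varphi_p^2\dd p>\lambda^3\int_{p_0}^{p_1}\varphi_p^2\dd p\ge\frac{\lambda^3}{m}=\frac{\lambda^2}{d}\ge G .
\end{equation}
For fixed $\varphi$, the expression in braces is therefore positive and strictly decreasing in $n$. Using the minimizer for $n$ as a competitor for $n+1$, we get $0<\Sigma_{n+1}<\Sigma_n$. Finally, $\lim_n\Sigma_n\le2\int a\varphi^2\dd p$ for every $\varphi$, and a narrow tent function makes this integral arbitrarily small.
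\end{proof}

\subsection{Proof of local bifurcation}

\begin{proof}[Proof of Theorem \ref{thm:height}]
Since $\sigma\ge\Sigma_k(\lambda_0)>0$, Lemma \ref{lem:mono} provides $\lambda_*\ge\lambda_0$ such that
\begin{equation}\label{simple}
\Sigma_k(\lambda_*)=\sigma,\qquad\Sigma_k'(\lambda_*)>0,\qquad\Sigma_n(\lambda_*)<\sigma\quad\text{for }n>k .
\end{equation}
Define $F$ near this $\lambda_*$. Let $e_k:=\cos(kq)$ and $X_0:=\{\zeta\in X:\widehat\zeta(k)=0\}$. For $(s,\lambda,\zeta)$ near $(0,\lambda_*,0)$ in $\R^2\times X_0$, set
\[
\Phi(s,\lambda,\zeta):=\int_0^1F_\eta\big(\lambda,ts(e_k+\zeta)\big)(e_k+\zeta)\dd t\in Y .
\]
This map is smooth, and $s\Phi(s,\lambda,\zeta)=F(\lambda,s(e_k+\zeta))$. By \eqref{symbol},
\[
\Phi(0,\lambda,\zeta)=k^2\big(\Sigma_k(\lambda)-\sigma\big)e_k+L_\lambda\zeta ,
\]
which vanishes at $(\lambda_*,0)$. Identify $(\mu,\zeta)\in\R\times X_0$ with $\mu e_k+\zeta\in X$. The derivative of $\Phi$ with respect to $(\lambda,\zeta)$ at $(0,\lambda_*,0)$ is then the operator
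\[
M:X\to Y,\qquad M(\mu e_k+\zeta)=\mu k^2\Sigma_k'(\lambda_*)e_k+L_{\lambda_*}\zeta .
\]
By \eqref{symbol} and \eqref{simple}, $M$ multiplies every Fourier coefficient by a nonzero number, so it is injective. It differs from $L_{\lambda_*}$ by an operator of rank one. By \eqref{compact}, it is thus a compact perturbation of the isomorphism $\sigma\partial_q^2$, and Theorem \ref{thm:fredholm} shows that it is an isomorphism.

The implicit function theorem gives a smooth curve $(\lambda(s),\zeta(s))$, equal to $(\lambda_*,0)$ at $s=0$, with $\Phi(s,\lambda(s),\zeta(s))=0$. Then $\eta(s):=s(e_k+\zeta(s))=se_k+O(s^2)$ solves \eqref{reduced} with $\lambda=\lambda(s)$. Define $h(s)$ by \eqref{glue} and $Q(s)$ by the third line of \eqref{height}. Both are smooth in $s$, and $h(0)$ is laminar because $\eta(0)=0$.
\end{proof}

It remains to return to the physical variables.

\begin{proof}[Proof of Theorem \ref{thm:main}]
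The numbers $\sigma_k$ decrease to $0$ by Lemma \ref{lem:mono}. Let $(h,Q)$ lie on the curve of Theorem \ref{thm:height}. Since $h_p>0$, the map $(q,p)\mapsto(x,y)=(q,h-d)$ is a $C^{2,\alpha}$ diffeomorphism of $\overline{D_i}$ onto $\overline{\Omega_i}$. Put $\psi:=-p$. From $\partial_x=\partial_q-(h_q/h_p)\partial_p$ and $\partial_y=h_p^{-1}\partial_p$ we find
\[
\psi_x=\frac{h_q}{h_p},\qquad\psi_y=-\frac1{h_p},\qquad|\nabla\psi|^2=B(h),\qquad-\Delta\psi=N(h).
\]
Thus \eqref{vort} holds. The velocity defined by \eqref{psi} is
\begin{equation}\label{uv}
u=c-\frac1{\sqrt\varrho\,h_p},\qquad v=-\frac{h_q}{\sqrt\varrho\,h_p}.
\end{equation}
It is divergence free and has $u<c$. It satisfies the first two lines of \eqref{bc}, because $\psi$ is constant on the lid, the bed and the interface. Define
\[
P:=K-\tfrac12|\nabla\psi|^2-g\varrho(y+d),\qquad
K:=\begin{cases}\frac12\big(Q+\Grel(-\psi)^2-\Grel(p_1)^2\big)&\text{in }\Omega_1,\\[2pt]0&\text{in }\Omega_2.\end{cases}
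\]
By \eqref{vort} and \eqref{compat}, $\nabla K=\Delta\psi\,\nabla\psi$ in each layer. Therefore
\[
\varrho\big((u-c)\partial_x+v\partial_y\big)(u,v)=\tfrac12\nabla|\nabla\psi|^2-\Delta\psi\,\nabla\psi=-\nabla P-(0,g\varrho),
\]
which completes \eqref{euler}. On the interface, $2\jump{P}=Q-\jump{B(h)}+2Gh=\sigma\kappa(\eta)$, which completes \eqref{bc}.

The regularity, the symmetries, the smooth dependence on $s$ and property b) follow from \eqref{uv} and Theorem \ref{thm:height}. For $s\neq0$, the profile $\eta(s)$ is $2\pi/k$-periodic and its $k$th Fourier coefficient is $s$, so its minimal period is $2\pi/k$.
\end{proof}

The last two remarks compare the result with \cite{Le}. The proofs above do not depend on them.

\begin{remark}\label{rem:lbc}
The local bifurcation condition \cite[Definition 3.8]{Le} asks for some $\lambda>\lambda_0$ and some continuous, piecewise $H^2$ function $\varphi$, vanishing at $p_0$ and $0$, such that
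\[
\frac{\int_{p_0}^0a^3\varphi_p^2\dd p-G\varphi(p_1)^2}{\int_{p_0}^0a\varphi^2\dd p-\frac\sigma2\varphi(p_1)^2}>-1
\]
with a negative denominator. We may normalize $\varphi(p_1)=1$. The numerator is positive by \eqref{cs}, so the two requirements together say that $\int(a^3\varphi_p^2+a\varphi^2)\dd p<G+\sigma/2$. The minimizer in \eqref{min} is piecewise $C^2$, so such a $\varphi$ exists exactly when $\Sigma_1(\lambda)<\sigma$. By Lemma \ref{lem:mono}, the condition is equivalent to
\[
\sigma>\sigma_1=2E_1(\Grel)+2G(d_0\coth d_0-1),\qquad d_0:=d(\lambda_0).
\]
\end{remark}

\begin{remark}\label{rem:necessary}
We justify items (ii)--(iv) of Remark \ref{rem:statement}, taking $k=1$. The reduction to \eqref{reduced} is valid near every laminar flow and for every real $\sigma\ne0$. By the uniqueness in Theorem \ref{thm:layer}, it captures all nearby even solutions of \eqref{height}. If the symbol in \eqref{symbol} has no zero, then $L_\lambda$ is an isomorphism and all these solutions are laminar.

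If both $d$ and $p_0$ are prescribed, then $\lambda$ is fixed. The sequence $\Sigma_n(\lambda)$ is bounded, since $E_n\le n^2E_1$. Hence no waves bifurcate when $\sigma$ is large.

The Eulerian condition $\jump{P}=-\sigma\kappa(\eta)$ printed in \cite{Le} would replace $\sigma$ by $-2\sigma$ in \eqref{height}. The symbol would then be $n^2(\Sigma_n+2\sigma)>2\sigma-2G$, and again no waves would bifurcate when $\sigma$ is large.

Finally, at the bifurcation point $\jump{u}=\lambda_*/\sqrt{\varrho_2}-\Grel(p_1)/\sqrt{\varrho_1}$. Since $\lambda_*$ increases strictly with $\sigma$, this jump vanishes for at most one value of $\sigma$.
\end{remark}

\section*{Appendix}

\begin{theorem}[Dirichlet problem {\cite[Theorem 6.14]{GT}}]\label{thm:schauder}
Let $U\subset\R^2$ be a bounded $C^{2,\alpha}$ domain, and let $\mathcal L=\sum a^{ij}\partial_i\partial_j+\sum b^i\partial_i$ be uniformly elliptic with coefficients in $C^{0,\alpha}(\overline U)$. For all $f\in C^{0,\alpha}(\overline U)$ and $w_0\in C^{2,\alpha}(\overline U)$, there is exactly one $w\in C^{2,\alpha}(\overline U)$ with $\mathcal Lw=f$ in $U$ and $w=w_0$ on $\partial U$.
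\end{theorem}

\begin{theorem}[Fredholm alternative {\cite[Theorem 5.3]{GT}}]\label{thm:fredholm}
If an injective linear operator between Banach spaces is the sum of an isomorphism and a compact operator, then it is an isomorphism.
\end{theorem}

\end{document}
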